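\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\Orb}{\mathcal{O}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Algebraic fingerprints and rational lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Younsi, a smooth Jordan curve is a proper rational lemniscate exactly when its fingerprint $k$ satisfies $A\circ k=B$ for two finite Blaschke products. We show that the variables need not be separated: any polynomial equation for $k$ which respects the unit disk will do, provided that the curve is algebraic or that the equation has a simple symmetry. The proof rests on a characterization of lemniscates by iterated Schwarz reflection, which also covers lemniscates that are not proper. The hypotheses cannot be dropped. In particular, there is an analytic Jordan curve which lies in no rational lemniscate although both of its Riemann maps are algebraic. We also give explicit analytic curves, other than lemniscates, on which the matching problem of Ebenfelt, Khavinson and Shapiro has a solution.
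\end{abstract}

\maketitle

\section{Introduction : shapes with algebraic fingerprints}

By a \textit{shape} we mean a $C^\infty$ Jordan curve $\Gamma\subset\C$. Write $\Omega_-$ for its inside and $\Omega_+$ for its outside in the Riemann sphere $\Sph$, and write $\D$ and $\D_+$ for the inside and outside of the unit circle $\T$. Choose Riemann maps $\phi_-:\D\to\Omega_-$ and $\phi_+:\D_+\to\Omega_+$ with $\phi_+(\infty)=\infty$ and $\phi_+'(\infty)>0$, and put $\psi_\pm:=\phi_\pm^{-1}$. These maps are smooth up to the boundary, and the diffeomorphism
$$k:=\psi_+\circ\phi_-:\T\to\T$$
is the \textit{fingerprint} of $\Gamma$. By the welding theorem of Pfluger \cite{PFL} and Kirillov \cite{KIR}, every orientation preserving $C^\infty$ diffeomorphism of $\T$ is the fingerprint of a shape, which is unique up to translation and dilation. Sharon and Mumford \cite{SHM} built a method of shape recognition on this fact.

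The \textit{lemniscate} of a nonconstant rational map $R$ is the set $\Gamma(R):=\{|R|=1\}$. A shape is a \textit{proper rational lemniscate} if $\Omega_-=\{|R|<1\}$ and $\Omega_+=\{|R|>1\}$ for some $R$. Ebenfelt, Khavinson and Shapiro \cite{EKS} found the fingerprints of these shapes when $R$ is a polynomial, and Younsi proved their conjecture for general $R$.

\begin{theorem}[Younsi \cite{YOU}]
\label{thmY}
A shape is a proper rational lemniscate if and only if its fingerprint satisfies $A\circ k=B$ for some nonconstant finite Blaschke products $A$ and $B$.
\end{theorem}

This result has been developed in several directions. Richards and Younsi \cite{RY} treated polynomial preimages of analytic curves other than the circle, and Solynin \cite{SOL} treated lemniscates of meromorphic functions and trajectories of quadratic differentials. Lazebnik \cite{LAZ} recently showed that all pairs $(A,B)$ with a given $k$ factor through a single pair. Lazebnik, Paris\'e and Younsi \cite{LPY} characterized rational lemniscates by an identity between harmonic measures. In these criteria, as in Theorem \ref{thmY}, one has to be given functions, or zeros and poles, from which $R$ is then assembled.

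Our purpose is to obtain $R$ from an equation for $k$ in which no such functions are present. Call $\Gamma$ \textit{algebraic} if $Q(a,\overline a)=0$ on $\Gamma$ for some nonzero polynomial $Q$, and call $k$ \textit{algebraic} if $P(z,k(z))=0$ on $\T$ for some nonzero polynomial $P$. Borrowing a term from Agler and McCarthy \cite{AM}, we say that a nonconstant polynomial $P(z,\zeta)$ is \textit{distinguished} if the closure of its zero set in $\Sph^2$ lies in
$$\D^2\cup\T^2\cup\D_+^2.$$
The numerator of $A(\zeta)-B(z)$ is a very special example.

\begin{theorem}
\label{thmmain}
Let $\Gamma$ be a shape with fingerprint $k$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is a proper rational lemniscate.
\item $A\circ k=B$ for some nonconstant finite Blaschke products $A$ and $B$.
\item There is a distinguished polynomial $P$ such that, for all $x,y\in\T$,
$$P(x,k(x))=0\qquad\text{and}\qquad P(x,k(y))=0\iff P(y,k(x))=0.$$
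\item $\Gamma$ is algebraic, and $P(z,k(z))=0$ on $\T$ for some distinguished polynomial $P$.
\end{enumerate}
If $P$ is as in \textup{(3)} and has degree $m$ in its second variable, then the rational map in \textup{(1)} can be chosen of degree at most $2^{m-1}$.
\end{theorem}

Under (2), the relation $P(x,k(y))=0$ is the equivalence relation $B(x)=B(y)$. Condition (3) asks only that it be reflexive and symmetric. Condition (4) says that among the shapes whose fingerprints satisfy a distinguished equation, all but the lemniscates are transcendental curves.

The main tool, proved in section \ref{secref}, is that an algebraic shape lies in a rational lemniscate as soon as its iterated Schwarz reflections form only finitely many curves. In section \ref{secrat} we deduce Theorem \ref{thmmain}, together with a version for lemniscates that are not proper (Theorem \ref{thmgen}).

One would like to go further and conclude that $\Gamma$ lies in a lemniscate whenever $\Gamma$ and $k$ are both algebraic. In section \ref{secex} we show that this is false, even if both Riemann maps are algebraic. We also show that the equation $A\circ k=B$ no longer characterizes lemniscates when $A$ and $B$ are merely holomorphic on $\overline\D$. This yields analytic solutions of the matching problem of \cite{EKS01} which are not lemniscates. As far as we know, the only earlier solutions other than lemniscates are the nonrectifiable curves of \cite{LPY}.

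\section{Schwarz Reflections}
\label{secref}

A $C^\infty$ function of a real variable which satisfies a nontrivial polynomial equation is real-analytic, because its convergent Puiseux expansions on either side of a point must agree with its Taylor series. Hence algebraic shapes and algebraic fingerprints are analytic. Each satisfies an irreducible equation, which is unique up to a constant factor and involves both variables.

Throughout this section, $\Gamma$ is an algebraic shape with irreducible equation $Q(a,\overline a)=0$. Let $X$ be the closure in $\Sph^2$ of $\{(a,b):Q(a,\overline b)=0\}$. We say that $b$ is a \textit{reflection} of $a$ if $(a,b)\in X$. Thus the reflections of $a$ are the values at $a$ of all the branches of the usual Schwarz reflection in $\Gamma$. The relation is symmetric, since by uniqueness $\overline{Q(\overline\xi,\overline a)}$ is a multiple of $Q(a,\xi)$. Normalizing the curve $Q=0$ gives a connected compact Riemann surface $\tilde X$, a holomorphic map $p:\tilde X\to\Sph$ and an antiholomorphic map $q:\tilde X\to\Sph$, both nonconstant, with $X=(p,q)(\tilde X)$.

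Let $\Orb(\Gamma)$ be the set of points obtained from points of $\Gamma$ by finitely many reflections. An \textit{analytic arc} is the image of an open interval under a real-analytic map into $\C$, possibly constant. A subset of $\Sph$ is \textit{thin} if its finite part is covered by finitely many analytic arcs. We shall use the fact that a semialgebraic subset of $\C$ of dimension at most one is a finite union of analytic arcs \cite[Section 2.9]{BCR}.

\begin{theorem}
\label{thmref}
Let $\Gamma$ be an algebraic shape.
\begin{enumerate}
\item $\Gamma$ lies in a rational lemniscate if and only if $\Orb(\Gamma)$ is thin.
\item $\Gamma$ is a proper rational lemniscate if and only if $\Orb(\Gamma)=\Gamma$. In this case the rational map can be chosen of degree at most $2^{m-1}$, where $m$ is the degree of $Q$ in its second variable.
\end{enumerate}
\end{theorem}

The point is that the hypotheses allow each individual point to have infinitely many iterated reflections. We must show that this does not happen.

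We first translate the problem into Galois theory. Let $w(s)$ be a real-analytic parametrization of an arc of $\Gamma$, defined near $s=0$. Regard $w$ as an element of the algebraically closed field of convergent Puiseux series in $s$, whose elements are germs of functions of small $s>0$. Let $K$ be the algebraic closure of $\C(w)$ in this field. Since $Q(w,\overline w)=0$, complex conjugation $r:u\mapsto\overline u$ is an automorphism of $K$. Put
$$U:=\operatorname{Gal}(K/\C(w)),\qquad G:=\langle U,r\rangle,\qquad H:=\langle U,rUr\rangle.$$
Then $H$ is the subgroup of index two in $G$ formed by the $\C$-linear elements, and $U$ is the stabilizer of $w$ in $H$.

The first lemma is a form of the standard criterion for a correspondence to have a core (see e.g. \cite{KRI}). L\"uroth's theorem is applied to lemniscates in a similar way in \cite{SS} and \cite{LAZ}.

\begin{lemma}
\label{lemfield}
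The following are equivalent:
\begin{enumerate}
\item $\Gamma$ lies in a rational lemniscate.
\item $H$ fixes a nonconstant element of $K$.
\item Every orbit of $G$ in $K$ is finite.
\item The orbit $Hw$ is finite.
\end{enumerate}
In this case the fixed field of $H$ is $\C(R(w))$, where $R$ is a rational map of degree $[H:U]$ with $|R|=1$ on $\Gamma$, and $Hw=\{u\in K:R(u)=R(w)\}$.
\end{lemma}

\begin{proof}
If $|R|=1$ on $\Gamma$, then $U$ fixes both $R(w)$ and $rR(w)=1/R(w)$, so $H$ fixes $R(w)$. Thus (1) implies (2). If $H$ fixes a nonconstant $f$, then every element of $K$ is algebraic over $\C(f)$, and so has a finite orbit under $H$ and hence under $G$. Thus (2) implies (3), which clearly implies (4).

Assume (4), and let $K_0\subset\C(w)$ be the fixed field of $H$. The minimal polynomial of $w$ over $K_0$ is $\prod_{u\in Hw}(T-u)$. By L\"uroth's theorem, $K_0=\C(R(w))$ with $\deg R=|Hw|=[H:U]$, and the roots of $R(u)=R(w)$ are the elements of $Hw$. Since $r$ normalizes $H$, it preserves $K_0$. Hence $\overline{R(w)}=M(R(w))$ for some M\"obius map $M$. The set $\{\tau:\overline\tau=M(\tau)\}$ is then infinite, so it is a circle. Composing $R$ with a M\"obius map, we get $|R|=1$ on an arc of $\Gamma$, and therefore on all of $\Gamma$.
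\end{proof}

\begin{lemma}
\label{lemchain}
For each $u\in Hw$ there is an integer $j$ such that, for all small $s>0$, the point $u(s)$ is obtained from $w(s)$ by $2j$ reflections.
\end{lemma}

\begin{proof}
Each $g\in U\cup rUr$ fixes $w$ or $\overline w$, so $Q(w,\overline w)=Q(gw,\overline w)=0$. Applying $h\in H$ and writing $v=h\overline w$, we get $Q(hw,v)=Q(hgw,v)=0$. Hence $\overline{v(s)}$ is a reflection of both $(hw)(s)$ and $(hgw)(s)$. The lemma follows by induction on the length of a word in $U\cup rUr$.
\end{proof}

Finiteness will come from the next lemma. The rearrangement of words in its proof is the one used for Dietzmann's lemma \cite[14.5.7]{ROB}, and the final count is familiar from the theory of $(0,2)$-graphs \cite{MUL}. Note that the set $I$ may be infinite.

\begin{lemma}
\label{leminv}
Let $I$ be a set of involutions in a group acting on a set, such that $\rho I\rho=I$ for every $\rho\in I$. If $x$ is a point and $Ix$ has at most $m$ elements, then the orbit of $x$ under $\langle I\rangle$ has at most $2^m$ elements.
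\end{lemma}

\begin{proof}
Make the orbit into a connected graph by joining $y$ to $\rho y$ for all $\rho\in I$. For $h\in\langle I\rangle$ we have $Ihx=hIx$, so every vertex has at most $m$ neighbors.

Let $y$ be at distance $d$ from $x$, and write $x=\rho_1\cdots\rho_dy$ with $\rho_i\in I$. The identity $\rho\rho'=(\rho\rho'\rho)\rho$ lets us move any factor to the right, at the cost of replacing the factors that it passes by other elements of $I$. Moving $\rho_i$ to the last place shows that $\rho_iy$ is at distance $d-1$ from $x$. These $d$ neighbors of $y$ are distinct. Indeed, suppose that $\rho_iy=\rho_jy$ with $i<j$. Move $\rho_j$ to the last place, and then $\rho_i$ to the place before it. Since $\rho_i\rho_jy=y$, this expresses $x$ as a product of $d-2$ elements of $I$ applied to $y$, a contradiction.

Let $n_d$ be the number of vertices at distance $d$ from $x$. Counting the edges between distances $d$ and $d+1$ gives $(d+1)n_{d+1}\le(m-d)n_d$. Hence $n_d\le\binom md$, and the lemma follows by summing over $d$.
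\end{proof}

\begin{proof}[Proof of Theorem \ref{thmref}]
Suppose that $|R|=1$ on $\Gamma$. The meromorphic functions $R\circ p$ and $1/\overline{R\circ q}$ agree at the infinitely many points of $\tilde X$ where $p=q\in\Gamma$, so they are equal. Therefore $\Orb(\Gamma)\subset\Gamma(R)$. This proves necessity in both parts.

Suppose now that $\Orb(\Gamma)$ is thin, and fix a finite cover by analytic arcs. For $u\in Hw$, let $N_u$ be the irreducible polynomial with $N_u(u,\overline u)=0$; we identify proportional polynomials. By Lemma \ref{lemchain}, the uncountably many points $u(s)$ lie in $\Orb(\Gamma)$. Some arc of the cover contains uncountably many of them, and then $N_u(a,\overline a)$ vanishes on that whole arc. Two different irreducible polynomials have only finitely many common zeros, so each arc accounts for at most one $N_u$. Hence there are only finitely many different polynomials $N_u$.

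Let $I:=\{hrh^{-1}:h\in H\}$, which is the conjugacy class of $r$ in $G$. Given $\rho=hrh^{-1}$, put $u=h^{-1}w$. Applying $h$ to the equation $N_u(u,ru)=0$ gives
\begin{equation}
\label{eqrho}
N_u(w,\rho w)=0.
\end{equation}
So $\rho w$ takes only finitely many values as $\rho$ ranges over $I$. This value determines the coset $\rho U$: if $\rho w=\rho'w$, then $\rho^{-1}\rho'$ belongs to $H$ and fixes $w$. Moreover, $\langle I\rangle$ is normal in $G$ and contains $r$, so it acts transitively on $G/U$. By Lemma \ref{leminv}, $G/U$ is finite. Lemma \ref{lemfield} now gives a rational map $R$ with $|R|=1$ on $\Gamma$, which proves (1).

Finally, suppose that $\Orb(\Gamma)=\Gamma$. Then $N_u=Q$ for all $u$, so by \eqref{eqrho} there are at most $m$ values $\rho w$. Hence $[G:U]\le2^m$ and $\deg R=[H:U]\le2^{m-1}$. It remains to prove properness.

We claim that every reflection exchanges $\Omega_-$ and $\Omega_+$. By hypothesis and symmetry, $p^{-1}(\Gamma)=q^{-1}(\Gamma)=:Z$. Let $\chi=\pm1$ on $\Omega_\pm$. The function $(\chi\circ p)(\chi\circ q)$ is locally constant on $\tilde X\setminus Z$. At a point of $Z$ where neither $p$ nor $q$ is ramified, both factors change sign across $Z$. So the function extends to a locally constant function on the complement of a finite subset of $\tilde X$, and is constant. Its value is $-1$, because the usual Schwarz reflection near $\Gamma$ exchanges the two sides. This proves the claim.

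The pairs $(a,b)$ joined by $2j$ reflections form an algebraic subset $W_j$ of $\Sph^2$, being a projection of an algebraic subset of a product of spheres. By Lemma \ref{lemfield}, each irreducible component of the curve $R(a)=R(b)$ contains the points $(w(s),u(s))$ for some $u\in Hw$. By Lemma \ref{lemchain}, it lies in some $W_j$. In view of the claim, each fiber of $R$ is therefore contained in one of the sets $\Omega_-$, $\Gamma$, $\Omega_+$, and the images of these sets partition the sphere. Since $R(\Omega_-)$ and $R(\Omega_+)$ are open, the set $R(\Gamma)\subset\T$ separates the sphere, and so equals $\T$. Thus $R(\Omega_-)$ and $R(\Omega_+)$ are $\D$ and $\D_+$ in some order. Replacing $R$ by $1/R$ if necessary completes the proof.
\end{proof}

\section{Rational Lemniscates}
\label{secrat}

Let $k$ be an algebraic fingerprint with irreducible equation $P(z,k(z))=0$, and let $V$ be the closure of $\{P=0\}$ in $\Sph^2$. Let $E_-$ and $E_+$ be the smallest subsets of $\Sph$ such that $\T\subset E_-$ and
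$$z\in E_-\iff\zeta\in E_+\qquad((z,\zeta)\in V).$$
These sets are obtained by applying the branches of $k$ and $k^{-1}$ alternately to the unit circle. We say that $k$ is of \textit{finite type} if they are contained in a real algebraic curve (with $\infty$ adjoined). If $k$ satisfies a distinguished equation, then $E_-=E_+=\T$.

The following proposition transfers information from $k$ to $\Gamma$. It does not require the Riemann maps to be algebraic.

\begin{proposition}
\label{proptransfer}
If $\Gamma$ and $k$ are both algebraic, then
$$\Orb(\Gamma)\subset E:=\Gamma\cup\phi_-(E_-\cap\D)\cup\phi_+(E_+\cap\D_+).$$
\end{proposition}

\begin{proof}
Take two copies $S_-$ and $S_+$ of the sphere, and join $z\in S_-$ to $\zeta\in S_+$ whenever $(z,\zeta)\in V$. Call two points \textit{linked} if they are equal or are connected by a finite chain of such joins. For any signs $\alpha$ and $\beta$, the linked pairs form a countable union of algebraic subsets of $S_\alpha\times S_\beta$. The set $E_-\sqcup E_+$ consists of the points linked to the unit circle of $S_-$, and it contains the unit circle of $S_+$.

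Let $\iota(z):=1/\overline z$. The image of $V$ under $(\iota,\iota)$ is an irreducible curve containing the graph of $k$, so it equals $V$. Hence $\iota$ takes linked pairs to linked pairs, and $\iota(E_\pm)=E_\pm$.

Since $\Gamma$ is analytic, it has an annular neighborhood $\mathcal N$ such that $\psi_\pm$ extends to a holomorphic map of $\Omega_\pm\cup\mathcal N$ into $S_\pm$. By the identity theorem, $\psi_-(a)$ and $\psi_+(a)$ are joined for all $a\in\mathcal N$. It follows that $a\in E$ if and only if $\psi_\alpha(a)\in E_\alpha$, for any sign $\alpha$ such that $\psi_\alpha(a)$ is defined.

Let $Y$ be the set of $x\in\tilde X$ such that $\psi_\alpha(p(x))$ is linked to $\iota(\psi_\beta(q(x)))$. Here $\alpha$ and $\beta$ are any signs for which these points are defined, and the choice does not matter. Every point of $\tilde X$ has a connected neighborhood on which the same signs can be used. There both expressions are holomorphic in $x$, so $Y$ is a countable union of analytic subsets. Hence $Y$ either contains the neighborhood or meets it in a countable set. As $\tilde X$ is connected, $Y$ is either countable or all of $\tilde X$. But $Y$ contains the uncountably many points where $p=q\in\Gamma$. Therefore $Y=\tilde X$.

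Consequently $p(x)\in E$ if and only if $q(x)\in E$. So $E$ contains $\Gamma$ and is closed under reflections.
\end{proof}

We can now treat arbitrary lemniscates.

\begin{theorem}
\label{thmgen}
Let $\Gamma$ be a shape with fingerprint $k$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ lies in a rational lemniscate.
\item $A\circ k=B$ for some nonconstant rational maps $A$ and $B$.
\item $\Gamma$ is algebraic, and $k$ is algebraic of finite type.
\end{enumerate}
In this case there is a rational map $R$ with $|R|=1$ on $\Gamma$ such that the pairs in \textup{(2)} are exactly
$$A=C\circ R\circ\phi_+,\qquad B=C\circ R\circ\phi_-,$$
where $C$ is a nonconstant rational map.
\end{theorem}

The essential implication is from (3) to (1). The last assertion is due to Lazebnik \cite{LAZ} in the case of Blaschke products.

\begin{proof}
If $|R|=1$ on $\Gamma$, then $R\circ\phi_+$ and $R\circ\phi_-$ are unimodular on $\T$. They extend by reflection to rational maps $A$ and $B$, and $A\circ k=B$. Thus (1) implies (2).

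Assume (2). As in \cite{YOU}, the maps $B\circ\psi_-$ and $A\circ\psi_+$ agree on $\Gamma$, so by Morera's theorem they define a rational map $R_1$. The set $L:=B(\T)$ lies in a real algebraic curve, hence so does its preimage under any nonconstant rational map. Since $\Gamma\subset R_1^{-1}(L)$, the shape is algebraic. Also, $k$ is algebraic and $V\subset\{A(\zeta)=B(z)\}$, so that $E_-\subset B^{-1}(L)$ and $E_+\subset A^{-1}(L)$. This proves (3).

Assume (3). The sets $E_-\cap\D$ and $E_+\cap\D_+\cap\C$ are covered by finitely many analytic arcs contained in $\D$ and in $\D_+\cap\C$ respectively. Hence the set $E$ in Proposition \ref{proptransfer} is thin, and (1) follows from Theorem \ref{thmref}.

For the last assertion, take $R$ from Lemma \ref{lemfield}. The displayed pairs clearly satisfy (2). Conversely, let $(A,B)$ satisfy (2), and define $R_1$ as above. The pair $(\overline{A\circ\iota},\overline{B\circ\iota})$ also satisfies (2), and gives a rational map equal to $\overline{R_1}$ on $\Gamma$. So $U$ fixes both $R_1(w)$ and $rR_1(w)$. Hence $H$ fixes $R_1(w)$, and $R_1=C\circ R$ for some rational map $C$.
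\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Under (1), the maps $A=R\circ\phi_+$ and $B=R\circ\phi_-$ are proper self-maps of $\D_+$ and $\D$, hence Blaschke products. This gives (2). Under (2), let $P$ be the numerator of $A(\zeta)-B(z)$. It is distinguished, and $P(x,k(y))=0$ if and only if $B(x)=B(y)$. This gives (3).

Assume (3). We may suppose that $P$ has no repeated factor. Let $V'$ be the closure of its zero set in $\Sph^2$; it contains no horizontal or vertical line. Define monic polynomials in $\xi$ by
\begin{align*}
\Pi_-(a,\xi)&:=\prod_{\zeta\,:\,(\psi_-(a),\zeta)\in V'}\bigl(\xi-\overline{\phi_+(\iota(\zeta))}\bigr)&&(a\in\overline{\Omega_-}),\\
\Pi_+(a,\xi)&:=\prod_{z\,:\,(z,\psi_+(a))\in V'}\bigl(\xi-\overline{\phi_-(\iota(z))}\bigr)&&(a\in\overline{\Omega_+}),
\end{align*}
where points are counted with multiplicity. Since $P$ is distinguished, $\zeta\in\overline\D$ in the first product and $z\in\overline{\D_+}$ in the second. The functions $\overline{\phi_+\circ\iota}$ and $\overline{\phi_-\circ\iota}$ are meromorphic in $\D$ and $\D_+$ respectively. Therefore the coefficients of $\Pi_\pm$, being symmetric functions of the branches, are meromorphic in $\Omega_\pm$ and continuous up to $\Gamma$.

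Let $a=\phi_-(x)\in\Gamma$, so that $\psi_+(a)=k(x)$. The roots of $\Pi_-(a,\cdot)$ are the numbers $\overline{\phi_-(y)}$ with $P(x,k(y))=0$. Those of $\Pi_+(a,\cdot)$ are the numbers $\overline{\phi_-(y)}$ with $P(y,k(x))=0$. The two sets coincide by hypothesis, and the roots are simple for all but finitely many $x$. Hence $\Pi_-=\Pi_+$ on $\Gamma$. By Morera's theorem, they define a single polynomial $\Pi(a,\xi)$ whose coefficients are rational in $a$ and whose degree in $\xi$ is at most $m$. Taking $y=x$ gives $\Pi(a,\overline a)=0$ on $\Gamma$. Thus (4) holds, and $Q$ has degree at most $m$ in its second variable.

Finally, assume (4). Then $E_-=E_+=\T$, so $\Orb(\Gamma)=\Gamma$ by Proposition \ref{proptransfer}. Theorem \ref{thmref} gives (1) and the bound on the degree.
\end{proof}

We do not claim that the bound $2^{m-1}$ is optimal.

\section{Shapes That Are Not Lemniscates}
\label{secex}

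We first show that the words ``distinguished'' in Theorem \ref{thmmain}(4) and ``of finite type'' in Theorem \ref{thmgen}(3) cannot be omitted.

\begin{theorem}
\label{thmcounter}
There is an analytic shape $\Gamma$ such that $\phi_-$, $\phi_+$, $k$ and $\Gamma$ are all algebraic, but $\Gamma$ lies in no rational lemniscate.
\end{theorem}

\begin{proof}
In the upper half-plane, take three hyperbolic geodesics $\ell_0,\ell_-,\ell_+$ which bound a triangle with all angles $\pi/4$, where $\ell_0$ is the upper half of $\T$. Let $\sigma_j$ be the M\"obius involution fixing the endpoints of $\ell_j$. It has real coefficients, and $\sigma_0(\tau)=1/\tau$. The reflection in $\ell_j$ is $\tau\mapsto\sigma_j(\overline\tau)$, so $\sigma_i\sigma_j$ is the product of the reflections in $\ell_i$ and $\ell_j$. Hence any two of the $\sigma_j$ generate a finite group. On the other hand, the group $\Sigma$ generated by all three contains the rotation subgroup of a hyperbolic triangle group, and is infinite.

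Write $\D_-:=\D$. Since $\ell_\pm$ crosses $\ell_0$, the involution $\sigma_\pm$ has one fixed point on each side of $\T$. Let $M_\pm$ be a M\"obius map sending the one in $\D_\pm$ to $0$ and the other to $\infty$. Then $M_\pm\circ\sigma_\pm=-M_\pm$, and $M_\pm(\D_\pm)$ is a bounded disk containing $0$. Choose $\varepsilon>0$ so that both of these disks contain $[-\varepsilon,\varepsilon]$. The function $h(\tau)=\sqrt{\tau^2-\varepsilon^2}$ maps the complement of $[-\varepsilon,\varepsilon]$ conformally onto the complement of $[-i\varepsilon,i\varepsilon]$. Let $\Delta_\pm$ be the inside of the analytic Jordan curve $h(M_\pm(\T))$. It contains $[-i\varepsilon,i\varepsilon]$, and near $\T$ the map $h\circ M_\pm$ sends $\D_\pm$ into $\Delta_\pm$.

Use the maps $h\circ M_\pm$ to glue $\Delta_-$ and $\Delta_+$ to a thin annulus around $\T$. The resulting Riemann surface is a sphere. Uniformize it so that a point of $\Delta_+$ goes to $\infty$, and let $\Gamma$ be the image of $\T$. We obtain conformal maps $\eta_\pm:\Omega_\pm\to\Delta_\pm$, and a conformal map $t$ from a neighborhood of $\Gamma$ onto a neighborhood of $\T$, such that $t(\Gamma)=\T$ and
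\begin{equation}
\label{eqt}
(M_\pm\circ t)^2=\eta_\pm^2+\varepsilon^2\qquad\text{in $\Omega_\pm$, near $\Gamma$.}
\end{equation}
A rational map $F$ invariant under $\sigma_\pm$ is a rational function of $M_\pm^2$. By \eqref{eqt}, $F\circ t$ then extends meromorphically to $\Omega_\pm$.

Every finite group of real M\"obius maps has a nonconstant invariant rational map with real coefficients, namely a suitable elementary symmetric function of its elements. Let $F_0$ be such a map for $\langle\sigma_-,\sigma_+\rangle$. Then $F_0\circ t$ extends to both sides of $\Gamma$ and is rational, so $t$ is algebraic. Let $F_\pm$ be such a map for $\langle\sigma_0,\sigma_\pm\rangle$. On $\T$ we have $\overline{F_\pm(\tau)}=F_\pm(1/\tau)=F_\pm(\tau)$. So $F_\pm\circ t\circ\phi_\pm$ extends meromorphically to $\D_\pm$ and is real on $\T$. By reflection it is a rational map $B_\pm$. The equation $B_\pm\circ\psi_\pm=F_\pm\circ t$ shows that $\psi_\pm$ is algebraic. Hence so are $\phi_\pm$, $k$ and $\Gamma$.

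Now regard $t$ as an element of the field $K$. By \eqref{eqt}, analytic continuation around the point $\eta_\pm^{-1}(i\varepsilon)$ in $\Omega_\pm$ changes $t$ into $\sigma_\pm(t)$. These two functions therefore have the same minimal polynomial over $\C(w)$, so $g_\pm t=\sigma_\pm(t)$ for some $g_\pm\in U$. Also $rt=1/t=\sigma_0(t)$. Since $g_-$, $g_+$ and $r$ fix the real numbers, the orbit $Gt$ contains $\sigma(t)$ for every $\sigma\in\Sigma$. It is thus infinite, and the theorem follows from Lemma \ref{lemfield}.
\end{proof}

Next, a distinguished equation is not enough by itself. So neither the symmetry in Theorem \ref{thmmain}(3) nor the algebraicity of $\Gamma$ in Theorem \ref{thmmain}(4) can be omitted.

\begin{proposition}
There is a shape which is not algebraic, but whose fingerprint satisfies a distinguished equation.
\end{proposition}

\begin{proof}
Let $B$ be a Blaschke product of degree two with distinct zeros. A continuous square root $\beta$ of $B$ on $\T$ is an orientation preserving analytic diffeomorphism. Let $M$ be an automorphism of $\D$ with $M(0)\ne0$, and let $\Gamma$ be a shape with fingerprint $k=\beta^{-1}\circ M\circ\beta$. With $\tau=\beta(z)$, we have
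$$\tau^2=B(z),\qquad M(\tau)^2=B(k(z)).$$
Eliminating $\tau$ gives a distinguished equation for $k$.

If $\Gamma$ were algebraic, Theorem \ref{thmmain} would give a nonconstant $f\in\C(z)\cap\C(k)$. Since $B$ is not a square, $\tau$ is conjugate to $-\tau$ over $\C(z)$, and to $M^{-1}(-M(\tau))$ over $\C(k)$. The half-turns of $\D$ about the distinct points $0$ and $M^{-1}(0)$ generate an infinite group. So the algebraic element $\tau$ would have infinitely many conjugates over $\C(f)$, which is impossible.
\end{proof}

Finally, we consider the equation $A\circ k=B$ for functions which need not be rational. A \textit{matching pair} for $\Gamma$ consists of nonconstant functions $f$ and $g$, holomorphic in $\Omega_-$ and $\Omega_+$ respectively and continuous up to $\Gamma$, such that $g(\infty)=0$ and $f=\overline g$ on $\Gamma$. The problem of finding such pairs was raised in \cite{EKS01} in connection with the double layer potential. It is equivalent to solving $A\circ k=B$ with nonconstant $A$ and $B$ in the disk algebra \cite[Section 3]{LPY}. Proper rational lemniscates have matching pairs, and so do Jordan curves whose tangent points form a set of zero length \cite{LPY}.

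Let $F$ be a polynomial of degree $n$ with positive leading coefficient, whose lemniscate is proper and is not a circle. By \cite{EKS}, the branch $t=F^{1/n}$ is the inverse of the exterior Riemann map of $\Gamma(F)$. Since this curve is analytic, $t^{-1}$ extends conformally to $\{|\tau|>1-\delta\}$ for some $\delta\in(0,1)$. For $0<c<\delta$, put
$$\Gamma_c:=t^{-1}\bigl(\{|\tau-c|=1\}\bigr).$$

\begin{theorem}
\label{thmmatch}
The shape $\Gamma_c$ is algebraic and has the matching pair
$$f=F-c^n,\qquad g=\Bigl(c+\frac1{t-c}\Bigr)^n-c^n.$$
Its fingerprint satisfies $A\circ k=B$ with $A(z)=(z+c)^n$ and $B$ holomorphic on $\overline\D$. If $c$ is transcendental, then $\Gamma_c$ lies in no rational lemniscate.
\end{theorem}

\begin{proof}
For the shape $\Gamma_c$ we have $\psi_+=t-c$. Hence $g$ is holomorphic on $\overline{\Omega_+}$ and vanishes at $\infty$. Let $\sigma(\tau):=c+1/(\tau-c)$. On $\Gamma_c$ we have $t^n=F$ and $\overline t=\sigma(t)$. It follows that $\Gamma_c$ is algebraic, that $f=\overline g$ on $\Gamma_c$, and that $(k+c)^n=F\circ\phi_-$ on $\T$.

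Regard $t$ as an element of $K$. Since $\Gamma(F)$ is not a circle, $F$ is not an $n$-th power, so $t\notin\C(w)$. Hence $ht=\omega t$ for some $h\in U$ and some root of unity $\omega\ne1$. Using $rt=\sigma(t)$, we find that
$$(hrhr)t=T(t),\qquad\text{where }T(\tau):=\sigma\bigl(\overline\omega\,\sigma(\omega\tau)\bigr).$$
So $Ht$ contains $T^j(t)$ for every $j$. Represent $\sigma$ by $\left(\begin{smallmatrix}c&1-c^2\\1&-c\end{smallmatrix}\right)$, and multiplication by $\omega$ by $\operatorname{diag}(\lambda,\overline\lambda)$ with $\lambda^2=\omega$. Then $T$ is represented by a matrix of determinant $1$ and trace
$$2c^2+2(1-c^2)\operatorname{Re}\omega.$$
If $T$ has finite order, this trace is an algebraic integer. For transcendental $c$ it is not, so $Ht$ is infinite and Lemma \ref{lemfield} applies.
\end{proof}

For a concrete example, take $F(a)=a^2+\frac14$, $\delta=\frac12$ and $c=\frac13$. Then $\omega=-1$ and the trace is $-\frac{14}9$, which is not an algebraic integer. So the image of $\T$ under
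$$\phi_+(z)=\sqrt{\bigl(z+\tfrac13\bigr)^2-\tfrac14}$$
has a matching pair and lies in no rational lemniscate. In general $\Gamma_c\to\Gamma(F)$ as $c\to0$. By Hilbert's lemniscate theorem \cite[Chapter 4]{WAL}, algebraic shapes with these two properties are therefore dense among all shapes in the Hausdorff metric.

One question remains which we have not been able to settle. If $\Gamma$ and $k$ are both algebraic, must $\phi_-$ and $\phi_+$ be algebraic? Theorem \ref{thmgen} gives a positive answer when $k$ is of finite type, and Theorem \ref{thmcounter} shows that in general no lemniscate is available to prove it.

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Distinguished varieties}, Acta Math. \textbf{194} (2005), 133--153.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{EKS01} P. Ebenfelt, D. Khavinson and H. S. Shapiro, \emph{An inverse problem for the double layer potential}, Comput. Methods Funct. Theory \textbf{1} (2001), 387--401.

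\bibitem{EKS} P. Ebenfelt, D. Khavinson and H. S. Shapiro, \emph{Two-dimensional shapes and lemniscates}, Contemp. Math. \textbf{553} (2011), 45--59.

\bibitem{KIR} A. A. Kirillov, \emph{K\"ahler structure on the $K$-orbits of a group of diffeomorphisms of the circle}, Funktsional. Anal. i Prilozhen. \textbf{21} (1987), 42--45.

\bibitem{KRI} R. Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory \textbf{12} (2018), 1173--1214.

\bibitem{LAZ} K. Lazebnik, \emph{Blaschke products sharing a welding homeomorphism}, arXiv:2605.30445.

\bibitem{LPY} K. Lazebnik, P.-O. Paris\'e and M. Younsi, \emph{Rational lemniscates and the matching problem}, arXiv:2507.03547.

\bibitem{MUL} H. M. Mulder, \emph{$(0,\lambda)$-graphs and $n$-cubes}, Discrete Math. \textbf{28} (1979), 179--188.

\bibitem{PFL} A. Pfluger, \emph{Ueber die Konstruktion Riemannscher Fl\"achen durch Verheftung}, J. Indian Math. Soc. \textbf{24} (1960), 401--412.

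\bibitem{RY} T. Richards and M. Younsi, \emph{Conformal models and fingerprints of pseudo-lemniscates}, Constr. Approx. \textbf{45} (2017), 129--141.

\bibitem{ROB} D. J. S. Robinson, \emph{A course in the theory of groups}, second edition, Springer, 1996.

\bibitem{SHM} E. Sharon and D. Mumford, \emph{2D-shape analysis using conformal mapping}, Int. J. Comput. Vis. \textbf{70} (2006), 55--75.

\bibitem{SOL} A. Yu. Solynin, \emph{Fingerprints, lemniscates and quadratic differentials}, arXiv:2011.03855.

\bibitem{SS} K. Stephenson and C. Sundberg, \emph{Level curves of inner functions}, Proc. London Math. Soc. \textbf{51} (1985), 77--94.

\bibitem{WAL} J. L. Walsh, \emph{Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc. Colloq. Publ. \textbf{20}.

\bibitem{YOU} M. Younsi, \emph{Shapes, fingerprints and rational lemniscates}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1087--1093.

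\end{thebibliography}

\end{document}
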